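\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\renewcommand{\d}{\mathrm d}

\begin{document}

\title[Tilted Bianchi models with dust or a softer fluid]{Global late-time behaviour of tilted Bianchi models with dust or a softer fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider expanding Bianchi cosmologies with a tilted $\gamma$-law perfect fluid. For $2/3<\gamma\le1$ we prove that the tilt tends to zero in every solution of every type other than IX, with no restriction on the size of the data. This extends the known range $\gamma\le6/7$ up to and including dust, and the bound $\gamma\le1$ is optimal. We then determine the future limit of every such solution of type VI$_h$, $h\ne-1/9$: it is the Collins solution or a single vacuum plane wave. In particular, the locally stable state of the type III dust model is a global attractor. The proofs combine new monotone functions with averages over invariant measures.
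\end{abstract}
\maketitle

\section{Introduction}

We study spatially homogeneous solutions of the Einstein equations, without a cosmological constant, whose source is a perfect fluid of density $\mu>0$ and pressure $(\gamma-1)\mu$. The fluid may be tilted \cite{KE}, that is, it may move with a speed $V>0$ relative to the normals of the homogeneous hypersurfaces. We ask whether the tilt dies out, and which geometry is reached at late times.

Hervik, van den Hoogen, Lim and Coley \cite{HHLC} found the equilibrium points of the tilted type VI$_h$ models and determined their local stability. From this and from numerical work they compiled a table of future attractors. Their global theorem on the tilt, which goes back to \cite{CH}, is that $V\to0$ when $0<\gamma\le6/7$. They state that the same holds for all $\gamma<1$, on the basis of further analysis and numerics, but give no proof.

Table \ref{tab:prev} lists related work. The type III dust model was analysed on its centre manifold in \cite{CH3}, where global attraction is explicitly left unproved. A complete global theorem exists for type II \cite{HLSU}. The non-tilted class B models were studied by Hewitt and Wainwright \cite{HW,WE}. Even for these we know of no earlier proof of the global attractor in the full type VI$_h$ state space.

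\begin{table}[ht]
\caption{Earlier work on the future of tilted models.}\label{tab:prev}
\begin{tabular}{|l|l|l|}\hline
Models & Result & References\\\hline\hline
Solvable types & $V\to0$ for $\gamma\le6/7$ & \cite{CH,HHLC}\\
Class A & $V\to0$ for $\gamma\le14/15$ & \cite{CH}\\
II & Global attractors & \cite{HLSU}\\
VI$_0$, VIII & Late-time analysis & \cite{H0,HL}\\
III, IV, VI$_h$, VII$_h$ & Local attractors, numerics & \cite{CH3,HHC,HHLC,HHLC2}\\\hline
\end{tabular}
\end{table}

We prove two global results. Theorem \ref{thm:tilt} states that $V\to0$ for all $2/3<\gamma\le1$ in all types except IX. Class A takes only a few lines, and the substance lies in class B. Theorem \ref{thm:attr} identifies the limit of each of these solutions in type VI$_h$, $h\neq-1/9$. It also covers all non-tilted solutions of these types for $2/3<\gamma<2$.

The hardest range is $-1<h<-1/9$. There an extremely tilted equilibrium point, $\mathcal E_3(h)$, is a sink for every $\gamma>1$ and is neutral at $\gamma=1$ \cite{HHLC}. An estimate that reaches dust can therefore lose nothing at this point. We obtain such an estimate from the Raychaudhuri equation of the fluid, with a correction that compensates for the vorticity.

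Some of our tools are borrowed. Averages over closed orbits were used in \cite{HHC,HHLC}; we use all invariant measures, as in the theory of permanence \cite{Sch}. The function (\ref{Zd}) is of the Hamiltonian type described in \cite{WE,HU}. The function $J$ in section \ref{sec:attr} adapts the light-cone estimates for Gowdy spacetimes \cite{Mon}.

Section 2 contains the equations. Section 3 develops the monotone functions and averaged inequalities, and section 4 proves the theorems. One algebraic inequality is established in the appendix.

\section{Equations of motion}

\subsection{The orthonormal frame approach}
The metric is $-\d t^2+g(t)$, with $g(t)$ left-invariant on a group with Lie algebra $\mathfrak g$. Let $\theta$ be the second fundamental form, $\Theta=3H=\tr\theta$, and let $\Ric$ and $R$ be the spatial curvatures. We exclude type IX, so $R\le0$. We assume $2/3<\gamma<2$, and $\Theta>0$ initially. Write the fluid velocity as $v=Vc$ with $|c|=1$, and put
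\[
\Delta=1-V^2=\Gamma^{-2},\quad w=\gamma\mu\Gamma^2,\quad \rho=\mu+wV^2=3H^2\Omega,\quad n=\mu^{1/\gamma}.
\]
In a Fermi frame the Einstein equations are
\begin{gather}
\dot\theta=-\Theta\theta-\Ric+w\,v\otimes v+\tfrac12(2-\gamma)\mu I,\label{ev}\\
2\rho=R+\Theta^2-|\theta|^2,\qquad w\,v\cdot X=\tr\ad_{\theta X}-\tr(\theta\ad_X)\quad(X\in\mathfrak g).\label{con}
\end{gather}
They imply
\[
Q:=-\dot\Theta/\Theta=(|\theta|^2+R_{00})/\Theta,\qquad R_{00}=wV^2+\tfrac12(3\gamma-2)\mu,
\]
together with $\Theta/3\le Q\le\Theta$, $|\theta|\le\Theta$ and $w\le C\Theta^2$. Here and below, $C$ denotes a positive constant that may depend on the solution.

Define $\alpha=\theta(c,c)$, $\vartheta=\Theta-\alpha$, $\phi=\operatorname{div}c=-\tr\ad_c$, and the momentum one-form $\pi=Pc$ with $P=n^{\gamma-1}\Gamma V$. The fluid equations are (compare \cite[Appendix A]{HLSU})
\begin{equation}\label{fluid}
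(\ln n\Gamma)^\cdot=-\Theta-V\phi,\qquad \partial_t\big(\pi(X)\big)=\pi([v,X])\quad\text{for fixed }X\in\mathfrak g .
\end{equation}
Introduce
\[
\cH=\vartheta+V\phi+\Delta\alpha,\qquad \Theta_f=\frac{\cH}{1+(1-\gamma)V^2},\qquad \beta=\frac{1-\gamma}{1+(1-\gamma)V^2}.
\]
Then (\ref{fluid}) gives
\begin{equation}\label{rates}
(\ln P)^\cdot=-\alpha,\quad (\ln n)^\cdot=-\Theta_f,\quad (\ln\Gamma V)^\cdot=-\alpha-\beta\cH,\quad \dot V=-V\Delta(\alpha+\beta\cH).
\end{equation}
All these rates are $O(\Theta)$. Hence solutions exist for all future $t$ with $V<1$. The time $\tau$ defined by $\d\tau=H\d t$ tends to infinity, and $\Theta\to0$. A prime denotes $\d/\d\tau$.

\subsection{The class B state space}
In class B, $\mathfrak g$ has a two-dimensional abelian ideal $\mathfrak n$. Let $e_1$ be its unit normal, oriented so that $\mathsf M=\ad_{e_1}|_{\mathfrak n}$ has positive trace.

Except in type VII$_h$, the eigenvalues of $\mathsf M$ are real. Choose $e_2$ along a fixed eigenline of the larger one. Then
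\[
[e_1,e_2]=le_2,\qquad [e_1,e_3]=-kl\,e_3+2Be_2,\qquad l>0,
\]
with a constant $k\in[-1,1)$. Types IV and V have $k=-1$. Type VI$_h$ has $h=-(1-k)^2/(1+k)^2$, so $0\le k\le\frac12$ corresponds to $-1\le h\le-\frac19$. We have
\begin{equation}\label{lB}
\dot l=-\theta_{11}l,\qquad \dot B=(\theta_{22}-\theta_{11}-\theta_{33})B-(1+k)l\theta_{23},\qquad \phi=-(1-k)lc_1 .
\end{equation}
The non-zero Ricci components are
\begin{gather*}
\Ric_{11}=-(1+k^2)l^2-2B^2,\qquad \Ric_{22}=2B^2-(1-k)l^2,\\
\Ric_{33}=k(1-k)l^2-2B^2,\qquad \Ric_{23}=-2lB .
\end{gather*}
In type VII$_h$ we take $e_2$ along any fixed line in $\mathfrak n$, and set $k=-1$ and $l=\frac12\tr\mathsf M$. Then $\det\mathsf M-l^2$ is a fixed positive multiple of $l^2$. In all cases the normalised variable $A=(1-k)l/2H$ satisfies $(\ln A)^\cdot=Q-\theta_{11}$.

Let $\cX$ be the closure of the set of states $(\theta,\mathsf M,c,V,w)$ of the given type that satisfy (\ref{con}) with $H=1$, $w>0$ and $0\le V<1$. It is compact and semialgebraic, and the equations define a smooth flow on it in the time $\tau$. The conditions $V=0$, $V=1$, $w=0$ and $l=0$ are each invariant. We also use dots on the boundary of $\cX$, recovering the scale from $\dot\Theta=-Q\Theta$.

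Put $d=|c_2|$, except in type VII$_h$, where $d=(c_2^2+c_3^2)^{1/2}$. By (\ref{fluid}) the set
\[
\cX_0=\{d=0\}\subset\cX
\]
is invariant.

\subsection{The invariant set $\cX_0$}
On $\cX_0$ we use the frame $(c,m,e_2)$, where $m=c_3e_1-c_1e_3$. Let $\sigma=(\sigma_m,\sigma_2)$ be the part of $\theta c$ orthogonal to $c$, and let $\chi$ be the restriction of $\theta$ to $c^\perp$. Set
\[
\kappa=lc_3,\qquad \zeta=-lc_1,\qquad p=1-k+k^2,\qquad
\psi=\begin{pmatrix}-k\zeta&B\\B&\zeta\end{pmatrix}.
\]
The matrix $\psi$ is the restriction of $\nabla c$ to $c^\perp$ in the basis $(m,e_2)$, and $\phi=(1-k)\zeta$. The brackets are
\[
[m,e_2]=\kappa e_2,\qquad [c,e_2]=-\zeta e_2,\qquad [m,c]=-k\kappa c-k\zeta m+2Be_2 .
\]
The constraints (\ref{con}) become
\begin{align}
\rho&=\alpha\vartheta+\det\chi-|\sigma|^2-p(\kappa^2+\zeta^2)-B^2,\label{c0}\\
wV&=\tr(\chi\psi)-\alpha\phi+(1-2k)\kappa\sigma_m,\label{c1}\\
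0&=(1-2k)\zeta\sigma_m+\kappa[\chi_{22}-(1-k)\chi_{mm}-k\alpha]+2B\sigma_2,\label{c2}\\
0&=\kappa\chi_{m2}-\zeta\sigma_2 .\label{c3}
\end{align}
Relative to a Fermi frame, $\dot c=-(\sigma_m-kV\kappa)m-\sigma_2e_2$ and $\dot e_2=\chi_{m2}m+\sigma_2c$. Hence
\begin{equation}\label{ev0}
\begin{split}
\dot\kappa&=-(\chi_{mm}-kV\zeta)\kappa,\qquad \dot\zeta=-\alpha\zeta+\kappa(2\sigma_m-kV\kappa),\\
\dot\alpha&=-\Theta\alpha+|\psi|^2-k(1-k)\kappa^2-2|\sigma|^2+2kV\kappa\sigma_m+wV^2+\tfrac12(2-\gamma)\mu,\\
\dot\sigma_m&=-(\vartheta+\chi_{mm})\sigma_m-(1+k)\kappa\zeta+kV\kappa(\chi_{mm}-\alpha)-2\chi_{m2}\sigma_2 .
\end{split}
\end{equation}
In type VII$_h$ we have $\kappa=0$ on $\cX_0$. There we need only (\ref{c0}), (\ref{c1}) and the equations for $\zeta$ and $\alpha$. These involve only the symmetric part of $\mathsf M$, so they hold with $k=-1$ after a rotation in $\mathfrak n$.

For $|s|\le1$ define the trace and the two shear components of $\chi+s\psi$:
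\[
S_s=\vartheta+s\phi,\qquad D_s=\chi_{22}-\chi_{mm}+s(1+k)\zeta,\qquad F_s=2(\chi_{m2}+sB).
\]
We drop the subscript when $s=V$, so that $\cH=S+\Delta\alpha$. Subtracting $s$ times (\ref{c1}) from (\ref{c0}) gives
\begin{multline}\label{Cs}
S_s\big(\Theta-\tfrac34S_s\big)=\rho-swV+\big[p\kappa^2+s(1-2k)\kappa\sigma_m+\sigma_m^2\big]+\sigma_2^2\\
+(1-s^2)(p\zeta^2+B^2)+\tfrac14(D_s^2+F_s^2).
\end{multline}
Here $\rho\ge wV$, and the square bracket is at least $\frac34\kappa^2$. Thus $0\le S_s\le\frac43\Theta$. Taking $s=\pm1$ we obtain
\begin{equation}\label{signs}
|\phi|\le\vartheta,\qquad 4\alpha+\vartheta\ge3|\phi| .
\end{equation}
It follows that $S+4\Delta\alpha\ge(V^2-V+3\Delta)|\phi|\ge0$, that is, $S\le\frac43\cH$. Also $\Delta\vartheta\le2(1-V)\vartheta\le2S$. Therefore
\begin{equation}\label{Hlow}
\Delta\Theta\le\cH+S\le\tfrac73\cH .
\end{equation}

From (\ref{ev0}), (\ref{c1}) and $\dot\Theta=-Q\Theta$ we find
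\begin{align*}
\dot\vartheta&=\alpha\vartheta-|\chi|^2-|\psi|^2-w(1+V^2)+k(1-k)\kappa^2-2kV\kappa\sigma_m,\\
\dot\phi&=\alpha\phi-2\tr(\chi\psi)+2wV-k(1-k)V\kappa^2+2k\kappa\sigma_m .
\end{align*}
These yield two Raychaudhuri equations, one along the null direction defined by $c$ and one along the fluid:
\begin{align}
\dot S_1={}&\alpha S_1-\tfrac12(S_1^2+D_1^2+F_1^2)-w(1-V)^2+(1-V)k\kappa[(1-k)\kappa+2\sigma_m],\label{null}\\
\dot\cH={}&V^2\alpha\cH-\Delta^2\alpha^2-\tfrac12(S^2+D^2+F^2)-2\Delta(|\sigma|^2-kV\kappa\sigma_m)\nonumber\\
&-\tfrac12(3\gamma-2)\Delta\mu-\beta\cH V\Delta(\phi-2V\alpha).\label{ray}
\end{align}

Where $\kappa\ne0$, put $y=\sigma_m/\kappa$ and $y_2=\sigma_2/\kappa$. For $s\neq0$, the constraints (\ref{c1})--(\ref{c3}) give
\begin{gather}
D_s+k(\chi_{mm}-\alpha)+y_2F_s/s=\zeta\big[(1+k)s-(1-2k)y+2y_2^2/s\big],\label{Ts}\\
wV=(1-2k)\big[\zeta(\chi_{mm}-\alpha)+y(\kappa^2-\zeta^2)\big].\label{Jc}
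\end{gather}
Eliminating $k(\chi_{mm}-\alpha)$ from (\ref{ev0}) by means of (\ref{c2}) gives
\begin{equation}\label{ydot}
\dot y=-Sy-VD-(1+k)\Delta\zeta-y_2F .
\end{equation}

\section{Qualitative behaviour}

\subsection{Averages}
We write $\av\varphi$ for the integral of $\varphi$ against an invariant probability measure on $\cX$.

\begin{lem}\label{lem:av}
\emph{(a)} Fix an ergodic measure. Let $\Xi$ be measurable, and finite and locally absolutely continuous along almost every orbit. If $\Xi'\ge\varphi$ with $\varphi$ bounded below, then $\av\varphi\le0$.

\emph{(b)} Let $\varphi$ be continuous, with $\av\varphi>\varrho$ for every ergodic measure on a compact invariant set. Then, for some $T>0$, we have $\int_0^T\varphi\,\d\tau>\varrho T$ on all orbits starting in a neighbourhood of that set.

\emph{(c)} Let $\varphi,\varphi_1$ be continuous. Suppose that every ergodic measure on a compact invariant set has $\av\varphi\ge0$, and has $\av{\varphi_1}>0$ if $\av\varphi=0$. Then for each small $\varepsilon>0$, $\av{\varphi+\varepsilon\varphi_1}$ has a positive lower bound over all invariant measures on that set.
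\end{lem}
\begin{proof}
By Poincar\'e recurrence, $\Xi$ is bounded along a sequence of times tending to infinity on almost every orbit. Birkhoff's theorem then gives (a). By the ergodic decomposition, the hypotheses of (b) and (c) extend to all invariant measures, and these form a weakly compact set. This gives (c). If (b) failed, a limit of time averages over longer and longer orbit segments would be an invariant measure with $\av\varphi\le\varrho$.
\end{proof}

We use two consequences of (a) repeatedly. A state function that is almost everywhere non-zero and has a bounded logarithmic derivative has zero mean logarithmic derivative. A function that is strictly increasing wherever it is non-positive is positive almost everywhere.

\subsection{Monotone functions}
For the rest of this section $2/3<\gamma\le1$. For a unit vector $e$ set
\[
E(e)=2\theta(e,e)+2Q-\Theta=\frac2\Theta\Big(\big|\theta-\tfrac12\Theta(I-e\otimes e)\big|^2+R_{00}\Big)\ge0 .
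\]
From $\Theta Q\ge\theta_{11}^2+\frac12(\Theta-\theta_{11})^2$ we also have
\begin{equation}\label{Q11}
3Q-2\theta_{11}\ge\Theta/9 .
\end{equation}
The tilt will be measured by
\[
Z=\frac{\mu}{(\Gamma V\Theta)^2}=\frac{w\Delta^2}{\gamma V^2\Theta^2},\qquad Z_0=\frac{n\Gamma}{(P\Theta)^2}=n^{3(1-\gamma)}\Gamma Z .
\]
In particular $V^2\le C\Omega\Delta^2/Z$. By (\ref{fluid}) and (\ref{rates}),
\begin{align*}
(\ln Z)^\cdot&=\Lambda:=2\alpha+2Q-(3\gamma-2)\Theta_f=2\alpha+2Q-\cH+(3+V^2)\beta\cH,\\
(\ln Z_0)^\cdot&=\Lambda_0:=E(c)-V\phi .
\end{align*}
In class A we have $\phi=0$, so $Z_0$ is monotone. In class B we first show that a solution approaches $\cX_0$ unless $Z$ is already large.

\begin{lem}\label{lem:d}
For each tilted class B solution there is $\varepsilon_0>0$ such that
\[
d^2\le Ce^{-\varepsilon_0\tau}(1+Z).
\]
\end{lem}
\begin{proof}
The density $n$ is bounded, and $\Gamma Z\le C$ when $V\ge\frac12$. So $Z_0\le C(1+Z)$, and it suffices to prove $d^2\le Ce^{-\varepsilon_0\tau}Z_0$. We may assume $d\ne0$.

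Suppose first that $\mathsf M$ has real eigenvalues. By (\ref{fluid}), $\dot c_2=(\alpha-\theta_{22}+lv_1)c_2$, and therefore
\[
\big(\ln Z_0d^{k-1}\big)^\cdot=\tfrac12(1+k)E(c)+\tfrac12(1-k)E(e_2).
\]
No orbit in $\cX$ has $E(e_2)\equiv0$. Such an orbit would have $w=0$ and $\theta=\frac12\Theta(I-e_2\otimes e_2)$. The momentum constraint for $X=e_1$ would give $l=0$, and $\dot\theta_{22}=-2B^2$ would give $B=0$. This contradicts the Hamiltonian constraint. Thus $\av{E(e_2)}>0$ for every invariant measure. By Lemma \ref{lem:av}(b), $Z_0d^{k-1}$ grows exponentially, and $d^2\le d^{1-k}$.

In type VII$_h$, let $\pi_\perp=\pi|_{\mathfrak n}$ and $\mathcal N=\det(\pi_\perp,\mathsf M^T\pi_\perp)$. By (\ref{fluid}), $(\ln|\mathcal N|)^\cdot=-\Theta-V\phi$, so $\mathcal N/n\Gamma$ is constant. As a quadratic form in $\pi_\perp$, $\mathcal N$ has coefficients $O(\Theta)$ and determinant $\det\mathsf M-l^2$. Hence $l^2|\pi_\perp|^2\le C\Theta n\Gamma$, that is, $d^2\le CZ_0\Theta^3/l^2$. The last factor decays exponentially by (\ref{Q11}).
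\end{proof}

On $\cX_0$, equation (\ref{ray}) gives
\begin{multline}\label{H2}
(\Lambda-2Q)\cH^2-(\cH^2)^\cdot=\beta\cH^2G\\
+\cH\big[3\Delta^2\alpha^2+D^2+F^2+4\Delta(|\sigma|^2-kV\kappa\sigma_m)+(3\gamma-2)\Delta\mu\big],
\end{multline}
where
\begin{align*}
G&=(3+V^2)\cH+2V\Delta(\phi-2V\alpha)\\
&=V(5-V^2)S_1+(1-V)^2\big[(3+V)\vartheta+3(1+V)^2\alpha\big].
\end{align*}
The last bracket is at least $\vartheta+\frac34(1+V)^2(4\alpha+\vartheta)$, which is positive by (\ref{signs}). So $G\ge4VS_1$, strictly if $V<1$.

The only indefinite term in (\ref{H2}) is the one in $kV\kappa\sigma_m$, which comes from the vorticity. To compensate for it, define
\begin{equation}\label{Psi}
\Psi=\cH^2+4k\Delta V^2\kappa\,(V\sigma_m+g\kappa),\qquad g=\tfrac14+\tfrac12k(1+k).
\end{equation}
With $\kappa=lc_3$ and $\sigma_m=\theta(c,c_3e_1-c_1e_3)$, this is a polynomial on all of $\cX$.

\begin{prop}\label{prop:Psi}
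Let $0\le k\le\frac12$. On $\cX_0$ we have $\Psi\ge\frac13\cH^2$ and
\[
(\Lambda-2Q)\Psi-\dot\Psi\ge(3\gamma-2)\Delta\mu\cH .
\]
The second inequality is strict if $\gamma<1$ and $V<1$.
\end{prop}

Thus $Z\Theta^2/\Psi$ is monotone on $\cX_0$. The proof is in the appendix.

\subsection{Invariant measures on $\cX_0$}

\begin{prop}\label{prop:meas}
Every ergodic measure on $\cX_0$ has $\av\Lambda\ge0$. If equality holds, then $\gamma=1$, and either $0\le k\le\frac12$ or $\av{\alpha+2Q-2\theta_{11}}>0$. Equality is impossible if $k\neq0$ and $V=0$ almost everywhere.
\end{prop}
\begin{proof}
Pointwise statements below hold almost everywhere. We first show that
\begin{equation}\label{Epos}
\av{E(c)}>0\qquad\text{if }k\ne0 .
\end{equation}
Otherwise some orbit has $w=0$, $\alpha=0$, $\sigma=0$ and $\chi=\frac12\Theta I$. Then (\ref{c1}) gives $\zeta=0$, (\ref{c2}) gives $\kappa=0$, and $\dot\alpha=0$ gives $B=0$. This contradicts (\ref{c0}).

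\emph{Case 1: $V=0$.} Here $\Lambda=E(c)+3(1-\gamma)\Theta$, and all the claims follow.

\emph{Case 2: $V=1$.} Here $\Lambda=2\alpha+2Q-S_1+4\beta S_1$. By (\ref{Cs}), $D_1^2+F_1^2\le4\Theta S_1$, so (\ref{null}) shows that the set $S_1=0$ is invariant. On that set $\Lambda=E(c)+\Theta>0$. If instead $S_1>0$, averaging $(\ln S_1/\Theta)'$ gives
\[
\av\Lambda=\av{(D_1^2+F_1^2)/S_1+4\beta S_1}\ge0 .
\]
Equality forces $\gamma=1$, $D_1=F_1=0$ and $\av{S_1}=2\av{\alpha+Q}$. Assume equality, with $k\notin[0,\frac12]$. There are three possibilities.

If $c=\pm e_1$, then $\alpha+2Q-2\theta_{11}=2Q-\theta_{11}>0$ by (\ref{Q11}). This covers type VII$_h$.

If $c_3\ne0$ and $l=0$, then $\dot c_3=(\alpha-\theta_{33})c_3$, so $\av{\theta_{33}}=\av\alpha$. Since $\theta_{11}+\theta_{33}=\alpha+\chi_{mm}=\alpha+\frac12S_1$, we get $\av{\theta_{11}}=\av{\alpha+Q}$. Also $\Lambda=E(c)+\alpha$. Hence $\av{\alpha+2Q-2\theta_{11}}=-\av\alpha=\av{E(c)}>0$.

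If $\kappa\ne0$, then (\ref{ydot}) reads $\dot y=-S_1y$, so $y=0$ by recurrence. Equations (\ref{Ts}) and (\ref{Jc}) give
\[
k(\chi_{mm}-\alpha)=\zeta(1+k+2y_2^2),\qquad kw=(1-2k)\zeta^2(1+k+2y_2^2).
\]
Since $k$ and $1-2k$ have opposite signs, $\zeta(1+k+2y_2^2)=0$. It follows that $\alpha=\chi_{mm}=\chi_{22}=\Theta/3$. As $l>0$, we have $\av{Q-\theta_{11}}=0$, and the claim follows.

\emph{Case 3: $0<V<1$.} If $0\le k\le\frac12$, then $\Psi>0$ and $(\ln\Psi/\Theta^2)^\cdot\le\Lambda$ by Proposition \ref{prop:Psi}, strictly when $\gamma<1$. Lemma \ref{lem:av}(a) gives the result.

Now let $k\notin[0,\frac12]$ and suppose $\av\Lambda\le0$. We derive a contradiction. The mean of $(\ln\Gamma V)'$ vanishes, so
\[
\av\alpha=-(1-\gamma)\av{\Theta_f},\qquad \av\Lambda=\av{2Q-\gamma\Theta_f}.
\]
Hence $\av{\Theta_f}>0$, and
\begin{equation}\label{hyp}
\av\alpha\le0,\qquad \av{\Lambda_0}=\av{\Lambda-3(1-\gamma)\Theta_f}\le0 .
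\end{equation}
By (\ref{Epos}), $\av{V\phi}>0$. Thus $l>0$, and $\av{\theta_{11}}=\av Q>\av\alpha$. In particular $c\ne\pm e_1$, so $\kappa\neq0$ and the type is not VII$_h$.

The momentum constraint for $X=e_3$ is $wv_3=(1-2k)l\theta_{13}$. With (\ref{fluid}) it gives
\[
\dot c_1=(\alpha-\theta_{11})c_1+Vc_3^2\Big[kl-\frac{2w}{(1-2k)l}\Big].
\]
The bracket has the sign of $k$. So $kc_1$ can cross zero only upwards, and it has a fixed sign almost everywhere. If it were negative, then $(\ln|c_1|)^\cdot\le\alpha-\theta_{11}$, whose mean is negative, contrary to Lemma \ref{lem:av}(a). Hence $kc_1>0$. For $k>\frac12$ this gives $\phi<0$, contradicting $\av{V\phi}>0$.

There remains $k<0$, with $\zeta>0$. We claim that
\begin{equation}\label{nullineq}
\dot S_1\le\alpha S_1-\tfrac12S_1^2 .
\end{equation}
This is immediate from (\ref{null}) unless $y<-\frac12(1-k)$. In that case (\ref{Jc}) gives $\chi_{mm}-\alpha\ge|y|(\kappa^2-\zeta^2)/\zeta$. Insert this in (\ref{Ts}) with $s=1$, and note that $1+k+(1-k)|y|\ge\frac12(3+k^2)\ge1$:
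\[
D_1+y_2F_1\ge\frac{|ky|\kappa^2}\zeta+\zeta\big[1+k+(1-k)|y|+2y_2^2\big]\ge2\sqrt{|ky|\kappa^2(1+y_2^2)} .
\]
By the Cauchy--Schwarz inequality, $D_1^2+F_1^2\ge4|ky|\kappa^2$. This absorbs the last term of (\ref{null}) and proves (\ref{nullineq}).

Since $S_1>0$, it follows that $\av{2\alpha+2Q-S_1}\ge0$. But
\[
\Lambda_0=(2\alpha+2Q-S_1)-\alpha+(1-V)\phi ,
\]
so $\av{\Lambda_0}>0$. This contradicts (\ref{hyp}).
\end{proof}

\section{Late-time behaviour}

\subsection{Decay of the tilt}

\begin{thm}\label{thm:tilt}
Let $2/3<\gamma\le1$. Every expanding tilted Bianchi solution with $\mu>0$, of any type other than IX, satisfies
\[
\lim_{\tau\to\infty}V=0,\qquad \int_0^\infty V^2\,\d\tau<\infty .
\]
The decay is exponential in $\tau$ if $\gamma<1$. It is also exponential for dust in every class B type except III.
\end{thm}
\begin{proof}
\emph{Class A.} The function $Z_0$ increases and $n\le Ce^{-3\tau}$. Hence
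\[
V^2\le Cn^{3(1-\gamma)}\Omega/Z_0\le Ce^{-9(1-\gamma)\tau}.
\]
For dust, $2R_{00}\ge\rho$ gives $(\ln Z_0)'\ge\Omega$, so $V^2\le C\Omega\exp(-\int_0^\tau\Omega)$. The right-hand side is integrable. Since $V'$ is bounded, $V\to0$.

\emph{Class B.} From now on all quantities are normalised by $H=1$. Let $\omega$ be the $\omega$-limit set of the solution. We use the following principle.

\smallskip
$(*)$ \emph{Let $\varphi$ be continuous with $|\varphi-\Lambda|\le\varepsilon_0/4$, and let $\varrho\le\varepsilon_0/4$. If $\av\varphi>\varrho$ for all ergodic measures on $\omega\cap\cX_0$, then $\int_0^\tau\varphi\ge\varrho\tau-C$.}
\smallskip

To prove it, take $T$ and an open neighbourhood of $\omega\cap\cX_0$ from Lemma \ref{lem:av}(b). At late times when the state is outside this neighbourhood, $d$ is bounded below. Lemma \ref{lem:d} then gives $Z\ge e^{\varepsilon_0\tau/2}$, so $\int_0^\tau\varphi\ge\varepsilon_0\tau/4-C$. When the state is inside, the integral gains at least $\varrho T$ over the next interval of length $T$. Induction over multiples of $T$ proves $(*)$.

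For $\gamma<1$, Proposition \ref{prop:meas} and compactness give a positive lower bound for $\av\Lambda$ on $\cX_0$. By $(*)$, $Z$ grows exponentially, and $V^2\le C/Z$.

For $\gamma=1$ and $k\notin[0,\frac12]$, take
\[
\varphi=\Lambda+\varepsilon(\alpha+2Q-2\theta_{11})=\big(\ln Z(A^2/P)^\varepsilon\big)' .
\]
For small $\varepsilon>0$, Proposition \ref{prop:meas} and Lemma \ref{lem:av}(c) allow us to apply $(*)$ with some $\varrho>0$. Since $P=\Gamma V$ and $A\le1$, we obtain $V^{2+\varepsilon}\le Ce^{-\varrho\tau}$.

Finally let $\gamma=1$ and $0\le k\le\frac12$. With $\varphi=\Lambda$ and $\varrho=-\delta$, $(*)$ gives $1/Z\le C_\delta e^{\delta\tau}$ for every $\delta>0$.

We use the {\L}ojasiewicz inequality \cite[Corollary 2.6.7]{BCR}. It states that if $f_1,f_2$ are continuous semialgebraic functions on a compact semialgebraic set, and $f_1$ vanishes wherever $f_2$ does, then $|f_1|\le C|f_2|^r$ for some $r>0$. Apply it with $f_2=d$ to the negative parts of the inequalities in Proposition \ref{prop:Psi} and (\ref{Hlow}). We obtain $r\in(0,2]$ such that, on all of $\cX$,
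\[
\Psi\ge-Cd^r,\qquad \cH\ge\Delta-Cd^r,\qquad \Lambda\Psi-\Psi'\ge\Delta\mu\cH-Cd^r .
\]
By Lemma \ref{lem:d}, $d^r/Z\le Ce^{-r\varepsilon_0\tau/2}(1+1/Z)\le Ce^{-\varepsilon\tau}$ for some $\varepsilon>0$. Put $\Phi=\Psi/Z$. Using $\Delta\mu/Z=9V^2$ and $V^2\le C/Z$, we get
\[
\Phi\ge-Ce^{-\varepsilon\tau},\qquad \Phi'\le-9V^2\cH+Ce^{-\varepsilon\tau},\qquad V^2\cH\ge V^2\Delta-Ce^{-\varepsilon\tau}.
\]
Therefore $V^2|\cH|$ and $V^2\Delta$ are integrable. As $V'$ is bounded, $V\to0$ or $V\to1$.

If $V\to1$, then $\cH$ is integrable, and by (\ref{rates}) the unnormalised density has a positive limit. This is impossible, because it is bounded by the square of the unnormalised expansion, which tends to zero. So $V\to0$, and $V^2$ is integrable.

Now $V=0$ on $\omega$. If $k\ne0$, the last assertion of Proposition \ref{prop:meas} and $(*)$ give exponential decay.
\end{proof}

The theorem fails for every $\gamma\in(1,2)$, since the extremely tilted point $\mathcal E_3(h)$ is then a sink for $-1<h<-1/9$ \cite[\S3.2]{HHLC}. The exception of type III from exponential decay is also necessary, since it has dust solutions with $V\sim C/\tau$ \cite{CH3}.

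\subsection{The attractors of type VI$_h$}\label{sec:attr}
We now allow $2/3<\gamma<2$ and use the $N$-gauge variables of \cite[\S2.1]{HHLC}. In these, $\theta_{11}=(1-2\Sigma_+)H$, $Q=(1+q)H$, $|\lambda|<1$ and $A,N>0$. Put $\Sigma_\times=\Sigma_-+i\Sigma_{23}$, $\Sigma_1=\Sigma_{12}+i\Sigma_{13}$ and $q_*=\frac12(3\gamma-2)$. The equations we need are
\begin{align*}
\Sigma_+'&=(q-2)\Sigma_+-2N^2+3|\Sigma_1|^2+O(V^2),\\
\Sigma_\times'&=(q-2)\Sigma_\times+2AN+2\sqrt3\,i\lambda(\Sigma_-\Sigma_\times-N^2)+\sqrt3\,\Sigma_1^2+O(V^2),\\
N'&=(q+2\Sigma_++2\sqrt3\lambda\Sigma_{23})N,\qquad A'=(q+2\Sigma_+)A,\\
\Omega'&=(2q-2q_*+O(V))\Omega,\qquad q=2\Sigma^2+q_*\Omega+O(V^2),
\end{align*}
where $\Sigma^2=\Sigma_+^2+|\Sigma_\times|^2+|\Sigma_1|^2$. The constraints include
\[
1=\Sigma^2+A^2+N^2+\Omega,\quad 2\Sigma_+A+2\Sigma_-N=\frac{-\gamma\Omega v_1}{1+(\gamma-1)V^2},\quad A^2=-3h(1-\lambda^2)N^2 .
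\]
The first two imply $(\Sigma_+\pm A)^2+(\Sigma_-\pm N)^2\le1$. Hence
\[
r_\pm:=1+\Sigma_+\pm A\ge0 ,
\]
and $r_-=0$ forces $\Sigma_-=N$. The two remaining constraints are linear in $\Sigma_1$, with determinant a multiple of $(1+9h)A^2$. For $h\ne-1/9$ they give $|\Sigma_1|\le CV/A^2$.

The Collins point $\mathcal C(h)$ has $V=\Sigma_1=\Sigma_{23}=\lambda=0$ and $q=q_*=-2\Sigma_+$. It exists with $\Omega>0$ exactly when
\[
\gamma<\gamma_h:=\frac{2(1-h)}{1-3h}.
\]
The non-tilted plane waves $\mathcal L(h)$ have $V=\Omega=\Sigma_1=\Sigma_{23}=0$, $\Sigma_-=N$ and $A=1+\Sigma_+$. For them
\begin{equation}\label{pw}
q=-2\Sigma_+=\frac2{1-3h(1-\lambda^2)} .
\end{equation}

\begin{thm}\label{thm:attr}
Let $h<0$ and $h\ne-1/9$. Consider a type VI$_h$ solution with $\Omega>0$ for which one of the following holds:
\begin{enumerate}
\item $2/3<\gamma\le1$, with arbitrary tilt;
\item $2/3<\gamma<2$ and $V^2$ is integrable in $\tau$ (for example, $V=0$).
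\end{enumerate}
If $\gamma<\gamma_h$, the solution converges to $\mathcal C(h)$. If $\gamma\ge\gamma_h$, it converges to a single point of $\mathcal L(h)$, at which $q\le q_*$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:tilt}, (1) implies (2). In both cases $V\to0$.

\emph{Step 1: $A$ does not tend to zero.} Suppose it does. Then the $\omega$-limit set lies in the subset $l=V=0$ of $\cX$. We show that, for large $j$, $\av{(\ln\Omega^jA)'}>0$ for every ergodic measure on this subset. By Lemma \ref{lem:av}(b), this contradicts $\Omega^jA\le1$.

If $B=0$, then $q=q_*+(2-q_*)\Sigma^2$, and for large $j$
\[
(\ln\Omega^jA)'\ge q_*+2j(2-q_*)\Sigma^2-2\Sigma>0 .
\]
If $B\ne0$, the momentum constraint gives $\theta_{12}=\theta_{23}=0$, and
\[
\dot\theta_{22}=-\Theta\theta_{22}-2B^2+\tfrac12(2-\gamma)\mu,\qquad
(\theta_{33}-\theta_{22})^\cdot=-\Theta(\theta_{33}-\theta_{22})+4B^2+2\theta_{13}^2 .
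\]
Since $Q\le\Theta$, the ratio $(\theta_{33}-\theta_{22})/\Theta$ increases wherever it is non-positive, so it is positive almost everywhere. Averaging $(\ln|B|/\Theta)'$ gives
\[
\av{(\ln A)'}=\av{Q-\theta_{11}}=\av{\theta_{33}-\theta_{22}}>0 .
\]
If $\Omega=0$, the same argument gives $\theta_{22}<0$, and then $\av Q=\av{\Theta-2\theta_{22}}>\av\Theta$, which is impossible. So $\Omega>0$ and $\av{(\ln\Omega)'}=0$.

\emph{Step 2: a light-cone function.} Define
\[
u_\pm=(\Sigma_\times\pm N)/A,\qquad J=|u_+|+|u_-| .
\]
The equations of motion give
\begin{equation}\label{upm}
u_\pm'=-r_-u_+-r_+u_-+2\sqrt3\,i\lambda(\Sigma_-\mp N)u_\pm+O(V^2/A^5).
\end{equation}
Let $\delta$ be the angle between $u_+$ and $u_-$. Where neither vanishes,
\begin{equation}\label{Jd}
J'=-(1+\cos\delta)\big(r_-|u_+|+r_+|u_-|\big)+O(V^2/A^5).
\end{equation}
On the set where one of them vanishes, its modulus has zero derivative almost everywhere. Thus $J'\le CV^2/A^5$ almost everywhere.

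By Step 1 there are $J_0,A_1>0$ and arbitrarily late times at which $J\le J_0$ and $A\ge A_1$. Consider states with $J\le J_0+1$ and $A=A_0<A_1$. They have $N,|\Sigma_\times|=O(A_0)$, and the constraints give
\[
\Sigma_+=O(A_0+V/A_0),\qquad \Sigma_1=O(V/A_0^2).
\]
If $A_0$ is small, and $V$ is then small enough, $q+2\Sigma_+$ is close to $q_*>0$, so $A'>0$.

Start from one of the above times, so late that $V$ stays this small and $CA_0^{-5}\int V^2<1$ over the future. By continuity, $A\ge A_0$ and $J\le J_0+1$ ever after. It follows that $\Sigma_1\to0$. Moreover $J$ converges, because it is non-negative and $J'$ is bounded above by an integrable function.

\emph{Step 3: the limit set.} On the $\omega$-limit set $\omega$, the function $J$ is constant, $V=\Sigma_1=0$ and $r_+\ge2A_0$. By (\ref{Jd}), at each point of $\omega$ either $u_+u_-=0$ or $\cos\delta=-1$. The numbers $u_\pm$ have the same imaginary part, so $\Sigma_{23}=0$ and $|\Sigma_-|\le N$ on $\omega$. Hence $J=2N/A$, and $\lambda$ is constant on the connected set $\omega$. The equation for $\Sigma_{23}$ now gives $\lambda(\Sigma_-^2-N^2)=0$.

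Suppose $\lambda\ne0$. Then $u_+\equiv0$ or $u_-\equiv0$ on $\omega$. The first alternative contradicts (\ref{upm}), and the second forces $r_-=0$. The constraints then give $\Omega=0$, and $\omega$ is a single plane wave.

Suppose $\lambda=0$, and put $m_h=1-3h$. Then $\omega$ lies in the two-dimensional diagonal set, on which $\Sigma^2=m_h\Sigma_+^2$ and $A^2+N^2=m_hN^2$. On a vacuum orbit, $u=(1+\Sigma_+)/A\ge1$ satisfies $u'=2A(1-u^2)$. Orbits in $\omega$ are complete with $A\ge A_0$, so $u=1$. Thus the only possible vacuum point of $\omega$ is the plane wave with $\lambda=0$.

Set $q_0=\min(q_*,2/m_h)$, $s=m_hq_0/2\in(0,1]$ and $b=s(2-q_0)/(2-sq_0)\in(0,1]$. Define
\begin{equation}\label{Zd}
Z_d=\frac{\Omega^{(1-b)/2}N^b}{1+s\Sigma_+}.
\end{equation}
On the diagonal set $q=q_0+(2-q_0)m_h\Sigma_+^2-2sN^2+(q_*-q_0)\Omega$, and $b=1$ whenever $q_*>q_0$. Differentiation gives
\[
(1+s\Sigma_+)Z_d'=\Big[\frac b{q_0}(q_0+2\Sigma_+)^2+(q_*-q_0)\Omega\Big]Z_d .
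\]
If $Z_d$ is constant on an orbit segment with $\Omega>0$, then $q_*=q_0$ and $\Sigma_+=-q_0/2$. The equation $\Sigma_+'=0$ then fixes $N$, so the orbit is the point $\mathcal C(h)$.

Hence $Z_d$ increases strictly on all non-stationary orbits in $\omega$, and $\omega$ contains at most two equilibria. A compact $\omega$-limit set is internally chain transitive. Such a set consists of equilibria if it carries a strict Lyapunov function that takes finitely many values on the equilibria \cite[Corollary 5.6 and Proposition 6.4]{Ben}. So $\omega$ is a single point.

\emph{Step 4: which point.} The solution converges to $\mathcal C(h)$ or to a plane wave. In the latter case $q\le q_*$ at the limit, since otherwise $\Omega$ would grow without bound. By (\ref{pw}) this requires $q_*\ge2/m_h$, that is, $\gamma\ge\gamma_h$. In the former case $\gamma<\gamma_h$.
\end{proof}

For $h=-1$ and $\gamma=1$, the condition $q\le q_*$ in (\ref{pw}) forces $\lambda=0$. This gives the global statement left open in \cite{HHLC,CH3}.

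\begin{cor}
Every expanding type III dust solution with $\mu>0$ converges to the non-tilted vacuum point $\mathcal P_0(III)$, where $\Sigma_+=-\frac14$, $\Sigma_-=N=\frac{\sqrt3}4$ and $A=\frac34$.
\end{cor}

\section{Discussion}

Dust is the exact threshold for the decay of tilt in the ever-expanding Bianchi models, taken as a whole. For $2/3<\gamma\le1$ every solution becomes non-tilted, while for each $\gamma>1$ some open set of solutions becomes extremely tilted. Table \ref{tab:res} summarises the outcome in type VI$_h$. For $h\neq-1/9$ it confirms the attractors proposed in \cite{HHLC} in this range of $\gamma$, with no exceptional solutions. In particular, closed orbits such as the Mussel attractor play no role there.

\begin{table}[ht]
\caption{Future limits of all type VI$_h$ solutions with $\mu>0$ and $2/3<\gamma\le1$.}\label{tab:res}
\begin{tabular}{|l|l|l|l|}\hline
Type & Matter & Limit & Tilt\\\hline\hline
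$h<-1$ & $\gamma<\gamma_h$ & $\mathcal C(h)$ & Exponential decay\\
 & $\gamma_h\le\gamma\le1$ & A plane wave & Exponential decay\\\hline
$h=-1$ & $\gamma<1$ & $\mathcal C(h)$ & Exponential decay\\
 & $\gamma=1$ & $\mathcal P_0(III)$ & $V\to0$\\\hline
$-1<h<0$, $h\ne-1/9$ & $\gamma\le1$ & $\mathcal C(h)$ & Exponential decay\\\hline
$h=-1/9$ & $\gamma\le1$ & Not determined here & Exponential decay\\\hline
\end{tabular}
\end{table}

Two questions are not settled here. For $h=-1/9$, the shear $\Sigma_1$ need not vanish with the tilt, so $J$ is no longer almost monotone. For $\gamma>1$, tilted attractors occur, and Theorem \ref{thm:attr} applies only to those solutions whose tilt is square integrable.

\appendix
\section{Proof of Proposition \ref{prop:Psi}}

The set $V\Delta\kappa=0$ is invariant. On it $\Psi=\cH^2$ and the indefinite term in (\ref{H2}) vanishes, so the result follows from (\ref{H2}) and (\ref{Hlow}). Assume then that $V\Delta\kappa\ne0$, so that $S,\cH>0$. Introduce
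\begin{gather*}
a=\frac{\Delta\alpha}\cH,\quad x=\frac D\cH,\quad f=\frac F\cH,\quad \xi=\frac{\Delta\zeta}\cH,\quad K=\frac{\Delta\kappa^2}{\cH^2},\\
\eta=V\xi,\quad \varpi=V^2K,\quad Y=y/V,\quad Y_2=y_2/V,\\
M=\Delta(\Theta-\tfrac34S)/\cH=a-(1-k)\eta+\tfrac14\Delta(1-a).
\end{gather*}
Note that $1-a=S/\cH>0$. Let $\Pi(z)=p+(1-2k)z+z^2=(z+\frac12-k)^2+\frac34$.

\subsection{The constraints}
Equation (\ref{Cs}) with $s=V$ gives
\begin{equation}\label{A1}
K\big[\Delta p+V^2\Pi(Y)\big]+p\xi^2\le(1-a)M .
\end{equation}
The bracket and $p$ are both at least $\frac34$. Since $p\ge(1-k)^2$, we have $-(1-k)\eta(1-a)\le p\xi^2+\frac14V^2(1-a)^2$. Hence
\[
0<K\big[\Delta p+V^2\Pi(Y)\big]\le\tfrac14(1-a)(1+3a)\le\tfrac13 .
\]
It follows that
\[
a>-\tfrac13,\qquad \varpi\le K\le\tfrac49,\qquad \varpi\,\Pi(Y)\le\tfrac13 .
\]
If $\eta\ge0$, then $(1-a)M\le\frac14(1-a)(1+3a)$ directly, and so $K+\eta^2\le\frac49$. Using $1/(1-a)\ge\max(1+a,\frac34)$ in (\ref{A1}), we also have
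\begin{equation}\label{A2}
M\ge\tfrac34K(1+a)+\tfrac9{16}\xi^2 .
\end{equation}
Since $|Y|\le\Pi(Y)$ and $k\le\frac12$,
\[
\Psi/\cH^2=1+4k\varpi(V^2Y+g)\ge\tfrac13 .
\]
This is the first assertion.

Next use (\ref{Ts}) with $s=V$, substituting $\chi_{mm}=\frac12(S-D)+kV\zeta$. This gives
\[
\eta\big[1+k-k^2-(1-2k)Y+2Y_2^2\big]=\Delta\big[(1-\tfrac k2)x+Y_2f\big]+\tfrac k2\Delta(1-a)-ka .
\]
Eliminating $k(1-k)\eta$ by the definition of $M$, we obtain
\begin{equation}\label{A3}
\eta=\eta\big[(1-2k)Y-2Y_2^2\big]+\Delta\big[(1-\tfrac k2)x+Y_2f\big]+\tfrac k4\Delta(1-a)-2ka+kM .
\end{equation}

\subsection{The derivative}
By (\ref{rates}), (\ref{ev0}) and (\ref{ydot}),
\begin{align*}
\Lambda-2Q-(\ln\Delta V^2\kappa^2)^\cdot&=\cH\big[3a-x+\beta(2+3\Delta)\big],\\
-(Vy)^\cdot&=\cH\big[(1+\beta\Delta)V^2Y+V^2x+(1+k)\eta+V^2Y_2f\big].
\end{align*}
Put $U=a+x$ and $W=3a-x$, so that $3a^2+x^2=\frac34U^2+\frac14W^2$. Combining the last two equations with (\ref{H2}) gives
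\[
(\Lambda-2Q)\Psi-\dot\Psi=\cH^3\mathcal D+\beta\cH^2\mathcal G+(3\gamma-2)\Delta\mu\cH ,
\]
where
\begin{align*}
\mathcal D&=\tfrac34U^2+\tfrac14W^2+f^2+4\varpi\mathcal B,\\
\mathcal B&=Y^2+Y_2^2-k\Delta Y+k\big[(V^2Y+g)W+V^2x+V^2Y_2f+(1+k)\eta\big],\\
\mathcal G&=G+4k\Delta V^2\kappa^2\big[(2+4\Delta)Vy+(2+3\Delta)g\big]/\cH .
\end{align*}
It remains to prove $\mathcal D\ge0$ and $\mathcal G>0$.

\subsection{The sign of $\mathcal D$}
Substitute (\ref{A3}) in the last term of $\mathcal B$, and then use (\ref{A2}). With
\[
b_0=(1+k)(1-2k)\in[0,1],\quad b_1=1+\tfrac12k(1-k)\Delta,\quad b_2=k(1+k)\big(2+\tfrac14\Delta-\tfrac34K\big),
\]
the result is
\begin{align*}
\mathcal B\ge{}&Y^2+kY(-\Delta+V^2W+b_0\eta)+\big[1-2k(1+k)\eta\big]Y_2^2+k(1+k\Delta)Y_2f\\
&+k^2(1+k)\big(\tfrac14\Delta+\tfrac34K+\tfrac9{16}\xi^2\big)+k(gW+b_1x-b_2a).
\end{align*}
We have $gW+b_1x-b_2a=\frac14(3b_1-b_2)U+b_3W$. By the choice of $g$,
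\[
4b_3=4g-b_1-b_2=\tfrac34k(1+k)K-\tfrac14k(3-k)\Delta,\qquad\text{so}\qquad |b_3|\le\tfrac3{16}k .
\]
Also $\frac53k(1+k)\le b_2\le\frac{27}{16}$, and hence $0\le3b_1-b_2\le3$. The terms of $\mathcal D$ now fall into three groups.

\emph{Terms in $f$ and $Y_2$.} After completing the square in $f$, their sum is at least
\[
4\varpi Y_2^2\big[1-2k(1+k)\eta-k^2(1+k)^2\varpi\big].
\]
Here $k(1+k)\le\frac34$. For $\eta\le0$ the bracket is at least $\frac34$. For $\eta>0$ we have $\varpi\le\frac49-\eta^2$ and $\eta\le\frac23$, so it is at least $\frac3{16}(2-3\eta)(2-\eta)\ge0$.

\emph{Terms in $U$.} These satisfy
\[
\tfrac34U^2+k\varpi(3b_1-b_2)U\ge-3k^2\varpi^2 .
\]

\emph{Terms in $Y$ and $W$.} Minimise over $Y$. Then apply the Cauchy--Schwarz inequality twice, using $\Delta+V^2=1$ and $\frac59+\frac49=1$:
\begin{align*}
4\varpi\big[Y^2+kY(-\Delta+V^2W+b_0\eta)\big]&\ge-k^2\varpi\big[\Delta+(VW+b_0\xi)^2\big]\\
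&\ge-k^2\varpi\big[\Delta+\tfrac95W^2+\tfrac94\xi^2\big].
\end{align*}
The terms in $\Delta$ and $\xi^2$ are absorbed by $4\varpi k^2(1+k)(\frac14\Delta+\frac9{16}\xi^2)$. Since $k^2\varpi\le\frac19$, what remains is at least
\[
\tfrac1{20}W^2+4k\varpi b_3W\ge-80k^2\varpi^2b_3^2\ge-\tfrac{45}{16}k^4\varpi^2 .
\]

The one term not yet used is $3k^2(1+k)\varpi K\ge3k^2(1+k)\varpi^2$. Adding everything,
\[
\mathcal D\ge k^3\varpi^2\big(3-\tfrac{45}{16}k\big)\ge0 .
\]

\subsection{The sign of $\mathcal G$}
The quadratic $\Pi(y)+\frac{21}4k(y+\frac56g)$ is positive for all $y$. Indeed, minus its discriminant equals
\[
3-\tfrac{49}8k+\tfrac{35}{16}k^2+\tfrac{35}4k^3 ,
\]
and on $[0,\frac12]$ the sum of the first three terms is at least $\frac{31}{64}$.

Since $2+3\Delta\ge\frac56V(2+4\Delta)$, we have
\[
\mathcal G-G\ge4kV^3(2+4\Delta)\big(y+\tfrac56g\big)\Delta\kappa^2/\cH .
\]
If $y+\frac56g\ge0$, this is non-negative. Otherwise we use three bounds: $4V^2(2+4\Delta)\le9$; the inequality $\kappa^2\Pi(y)\le S_1\Theta$, from (\ref{Cs}) with $s=1$; and (\ref{Hlow}). They give
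\[
\mathcal G-G\ge-\tfrac{12}7V\Delta\kappa^2\Pi(y)/\cH\ge-\tfrac{12}7VS_1\Delta\Theta/\cH\ge-4VS_1 .
\]
As $G>4VS_1\ge0$, we conclude in both cases that $\mathcal G>0$. \qed

\begin{thebibliography}{99}
\bibitem{Ben} M. Bena\"{\i}m, Dynamics of stochastic approximation algorithms, in \emph{S\'eminaire de Probabilit\'es XXXIII}, Lecture Notes in Math. 1709, Springer (1999), 1--68.
\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer (1998).
\bibitem{CH} A. A. Coley and S. Hervik, A dynamical systems approach to the tilted Bianchi models of solvable type, gr-qc/0409100.
\bibitem{CH3} A. A. Coley and S. Hervik, Bianchi models with vorticity: the type III bifurcation, arXiv:0802.3629.
\bibitem{HU} J. M. Heinzle and C. Uggla, Monotonic functions in Bianchi models: why they exist and how to find them, arXiv:0907.0653.
\bibitem{H0} S. Hervik, The asymptotic behaviour of tilted Bianchi type VI$_0$ universes, gr-qc/0403040.
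\bibitem{HHC} S. Hervik, R. J. van den Hoogen and A. A. Coley, Future asymptotic behaviour of tilted Bianchi models of type IV and VII$_h$, gr-qc/0409106.
\bibitem{HHLC} S. Hervik, R. J. van den Hoogen, W. C. Lim and A. A. Coley, Late-time behaviour of the tilted Bianchi type VI$_h$ models, gr-qc/0703038.
\bibitem{HHLC2} S. Hervik, R. J. van den Hoogen, W. C. Lim and A. A. Coley, Late-time behaviour of the tilted Bianchi type VI$_{-1/9}$ models, arXiv:0706.3184.
\bibitem{HL} S. Hervik and W. C. Lim, The late-time behaviour of vortic Bianchi type VIII universes, gr-qc/0512070.
\bibitem{HLSU} S. Hervik, W. C. Lim, P. Sandin and C. Uggla, Future asymptotics of tilted Bianchi type II cosmologies, arXiv:1004.3661.
\bibitem{HW} C. G. Hewitt and J. Wainwright, A dynamical systems approach to Bianchi cosmologies: orthogonal models of class B, \emph{Class. Quantum Grav.} \textbf{10} (1993), 99.
\bibitem{KE} A. R. King and G. F. R. Ellis, Tilted homogeneous cosmological models, \emph{Commun. Math. Phys.} \textbf{31} (1973), 209.
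\bibitem{Mon} V. Moncrief, Global properties of Gowdy spacetimes with $T^3\times\mathbb R$ topology, \emph{Ann. Phys.} \textbf{132} (1981), 87.
\bibitem{Sch} S. J. Schreiber, Criteria for $C^r$ robust permanence, \emph{J. Differential Equations} \textbf{162} (2000), 400.
\bibitem{WE} J. Wainwright and G. F. R. Ellis (eds), \emph{Dynamical Systems in Cosmology}, Cambridge University Press (1997).
\end{thebibliography}

\end{document}
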